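\documentclass{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\newcommand\Cs{\mathscr{C}}
\newcommand\Ds{\mathscr{D}}
\newcommand\Es{\mathscr{E}}
\newcommand\Fs{\mathscr{F}}
\newcommand\Gs{\mathscr{G}}
\newcommand\BS{\mathscr{B}\Sigma}
\newcommand\Pol{\mathit{Pol}}
\newcommand\Bool{\mathit{Bool}}
\newcommand\half{\tfrac12}
\newcommand\up{\mathord{\uparrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{remark}{Remark}

\title{Short Proofs of Generic Results for Concatenation Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Place and Zeitoun proved that every concatenation hierarchy is a quantifier alternation hierarchy, and that it is strict when its basis is finite and the alphabet has at least two letters. We give short proofs of both theorems in full generality, using only elementary facts about regular languages.
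\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the two principal theorems proved by Place and Zeitoun in~\cite{PZ}: the strictness of finitely based concatenation hierarchies, and the logical characterization of all concatenation hierarchies. We first recall where these theorems come from. We then explain what the new proofs remove and what they borrow.

\medskip\noindent\textbf{Historical background.}
A concatenation hierarchy starts from a class $\Cs$ of regular languages, its \emph{basis}, which is closed under Boolean operations and quotients. Taking polynomial and Boolean closures in turn produces the levels
\[
\Cs=\Cs[0]\subseteq\Cs[\half]\subseteq\Cs[1]\subseteq\Cs[\tfrac32]\subseteq\cdots.
\]
The hierarchy is \emph{strict} if all these inclusions are proper. The first example was the dot-depth hierarchy of Cohen and Brzozowski~\cite{CB}. Brzozowski and Knast~\cite{BK} showed that it is strict. Other proofs were given by Straubing~\cite{Str}, with semigroups, and by Thomas~\cite{Th84,Th87}, with games. The result extends to every finite basis, including those that contain languages which are not star-free.

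\begin{theorem}[Place \& Zeitoun~{\cite[Section~5]{PZ}}]\label{thm:strict}
Over an alphabet with at least two letters, every concatenation hierarchy with a finite basis is strict.
\end{theorem}

Thomas~\cite{Th82} identified dot-depth with quantifier alternation in first-order logic, and Perrin and Pin~\cite{PP} did the same for the Straubing-Th\'erien hierarchy. This also extends, once each basis $\Cs$ is given the signature recalled in Section~\ref{sec:logic}.

\begin{theorem}[Place \& Zeitoun~{\cite[Section~8]{PZ}}]\label{thm:logic}
Let $\Cs$ be any basis and let $n\geq0$. The languages of $\Cs[n]$ are exactly those defined by $\BS_n(\Cs)$ sentences, and the languages of $\Cs[n+\half]$ are exactly those defined by $\Sigma_{n+1}(\Cs)$ sentences.
\end{theorem}

In~\cite{PZ}, both proofs depend on a theorem of Arfi~\cite{Arfi} and Pin~\cite{Pin}, reproved there by a double induction: polynomial closures are closed under intersection. The proof of strictness also builds stratifications of the levels, characterizes their preorders inductively, and proves two pumping lemmas for these preorders. A later treatment by the same authors~\cite{PZnav}, aimed at bases of group languages, isolates the following step: if a quotienting lattice $\Ds$ cannot separate $H_1$ from $H_2$, then $\Pol(\Ds)$ cannot separate $H_1^*$ from $H_1^*H_2H_1^*$. There it is deduced from the algebraic characterization of polynomial closure, which goes back to Pin and Weil~\cite{PW}.

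\medskip\noindent\textbf{Contributions.}
We prove the two theorems independently of each other and without any of these tools.

\begin{enumerate}
\item For Theorem~\ref{thm:strict}, we count the places where replacing one factor by another expels a word from a language. The number of such places, taken disjoint, is at most the number of concatenations in a complement-free expression for the language (Lemma~\ref{lem:count}). The bounds add up under intersection, so Arfi's theorem is not needed. They also add up over contexts, so no pumping is needed. The proof gives a stronger statement: it suffices that the basis fail to distinguish one pair of distinct words.

\item For Theorem~\ref{thm:logic}, we read a formula as a relation between the factors lying between its variables, and show that this relation is a finite union of Cartesian products (Lemma~\ref{lem:box}). Boolean connectives are then immediate, and an existential quantifier concatenates two coordinates. There are no extended alphabets and no inverse morphisms, and quotients are taken only in the basis. Arfi's theorem becomes a corollary.
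\end{enumerate}

Several ingredients are borrowed. Our witness languages follow the recursion of~\cite{PZ}, and we bypass full levels by complementation as is done there. The inductive step has the shape of the lemma from~\cite{PZnav} quoted above. For a single marked product, it is classical that some copy of a repeated factor avoids all marked letters (see~\cite{PW,BP}). Our count is an analogue for expressions of the bound of block sensitivity by certificate complexity~\cite{Nisan}. On the logical side, the translation of languages into sentences is the usual relativization, as in~\cite{PZ}. The converse translation applies the composition method of Feferman and Vaught~\cite{FV}; versions of this method that respect quantifier alternation appear in~\cite{San}.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes the terminology. Theorem~\ref{thm:strict} is proved in Section~\ref{sec:strict}, and Theorem~\ref{thm:logic} in Section~\ref{sec:logic}.

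\section{Preliminary definitions}\label{sec:prelim}

\noindent\textbf{Languages and quotients.}
Let $A$ be a finite alphabet, and write $\overline L=A^*\setminus L$. The \emph{quotients} of a language $L$ are the languages
\[
s^{-1}Lt^{-1}=\{w\in A^*\mid swt\in L\}\qquad(s,t\in A^*).
\]
A language is regular if and only if it has finitely many quotients. A \emph{marked concatenation} of $K$ and $L$ is a language $KcL$ with $c\in A$. This operation and the Boolean ones preserve regularity.

We write $u\leq_L v$ if every quotient of $L$ that contains $u$ also contains $v$. This is the syntactic preorder: it says that replacing a factor $u$ by $v$ never takes a word out of $L$. By contraposition,
\begin{equation}\label{eq:dual}
u\leq_L v\quad\Longleftrightarrow\quad v\leq_{\overline L}u.
\end{equation}
For a set $\Fs$ of languages, $u\leq_\Fs v$ means that $u\leq_L v$ for every $L\in\Fs$.

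\medskip\noindent\textbf{Classes and hierarchies.}
As in~\cite{PZ}, all classes consist of regular languages over $A$. A \emph{lattice} is a class that contains $\emptyset$ and $A^*$ and is closed under union and intersection. It is a \emph{Boolean algebra} if it is also closed under complement, and it is \emph{quotienting} if it contains the quotients of its members. A \emph{basis} is a quotienting Boolean algebra.

For a class $\Ds$, let $\Bool(\Ds)$ be the Boolean algebra it generates, and let $\Pol(\Ds)$ be its closure under union and marked concatenation. The hierarchy of basis $\Cs$ has \emph{full levels} $\Cs[n]$ and \emph{half levels} $\Cs[n+\half]$, given by
\[
\Cs[0]=\Cs,\qquad \Cs[n+\half]=\Pol(\Cs[n]),\qquad \Cs[n+1]=\Bool(\Cs[n+\half]).
\]

\section{Strictness by counting}\label{sec:strict}

In this section, $A$ contains two distinct letters $a$ and $b$. Since $A^*$ is infinite, every finite basis satisfies the hypothesis of the next theorem, which therefore implies Theorem~\ref{thm:strict}.

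\begin{theorem}\label{thm:strong}
Let $\Cs$ be a basis. If two distinct words $u_0,v_0$ belong to exactly the same languages of $\Cs$, then the hierarchy of basis $\Cs$ is strict.
\end{theorem}

Assume that $|u_0|\leq|v_0|$, so that $v_0$ is not a factor of $u_0$. Let $m=|v_0|+1$. For $n\geq0$, we define separator words $\#_n$ and languages $L_n$ by
\[
\#_n=b\,a^{m+n}\,b,\qquad L_0=A^*v_0A^*,\qquad L_{n+1}=A^*\,\#_n\,\overline{L_n}\,\#_n\,A^*.
\]
Observe that $L_n=A^*L_nA^*$ and that $L_n$ does not contain the empty word $\varepsilon$.

A \emph{positive expression} over a set $\Gs$ of languages combines members of $\Gs$ by union, intersection and marked concatenation. Let $\Es_0=\Cs$, and let $\Es_{n+1}$ be the class of languages given by positive expressions over $\{\overline K\mid K\in\Es_n\}$.

\begin{fact}\label{fact:levels}
For every $n\geq0$, we have $\Cs[n]\subseteq\Es_{n+1}$.
\end{fact}

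\begin{proof}
As $\Cs$ is closed under complement, $\Cs[0]=\Es_0\subseteq\Es_1$. By monotonicity, $\Es_n\subseteq\Es_{n+1}$ for all $n$. Thus the lattice $\Es_{n+1}$ contains the members of $\Es_n$ and their complements, hence all of $\Bool(\Es_n)$. Now if $\Cs[n]\subseteq\Es_{n+1}$, then $\Cs[n+\half]\subseteq\Es_{n+1}$, and so $\Cs[n+1]\subseteq\Bool(\Es_{n+1})\subseteq\Es_{n+2}$.
\end{proof}

The lower bound is the following proposition.

\begin{proposition}\label{prop:pair}
For every $n\geq0$ and every finite $\Fs\subseteq\Es_n$, there are words $u\notin L_n$ and $v\in L_n$, neither having $a^{m+n}$ as a factor, such that $u\leq_\Fs v$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:strong}, assuming Proposition~\ref{prop:pair}]
Suppose that two consecutive levels are equal to the same class $\Ds$. Being both a full and a half level, $\Ds$ is a Boolean algebra closed under marked concatenation. It contains $\{\varepsilon\}$, the complement of $\bigcup_{c\in A}A^*cA^*$. Inserting $\{\varepsilon\}$ between consecutive letters, we get $KwK'\in\Ds$ for all $K,K'\in\Ds$ and all nonempty words $w$. Hence $\Ds$ contains every $L_n$ and every $\overline{L_n}$.

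By Fact~\ref{fact:levels}, $\Ds\subseteq\Es_n$ for some $n$. Proposition~\ref{prop:pair} with $\Fs=\{\overline{L_n}\}$ gives $u\in\overline{L_n}$ and $v\notin\overline{L_n}$ such that $u\leq_{\overline{L_n}}v$, a contradiction.
\end{proof}

The proposition rests on one lemma. Fix two words $x\neq\varepsilon$ and $y$. An occurrence of $x$ in a word $w\in K$ is \emph{critical for $K$} if replacing this single occurrence by $y$ yields a word outside $K$.

\begin{lemma}\label{lem:count}
Assume that $x\leq_\Gs y$, and let $K$ be given by a positive expression over $\Gs$ with $k$ marked concatenations. Then a word $w\in K$ has at most $k$ pairwise disjoint occurrences of $x$ that are critical for $K$.
\end{lemma}

\begin{proof}
We use induction on the expression. If $K\in\Gs$, no occurrence is critical. Otherwise, $K$ is obtained from two languages $K_1,K_2$, whose expressions have $k_1,k_2$ marked concatenations.
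\begin{itemize}
\item If $K=K_1\cup K_2$, choose $j$ with $w\in K_j$. An occurrence critical for $K$ is critical for $K_j$, which gives the bound $k_j\leq k$.
\item If $K=K_1\cap K_2$, an occurrence critical for $K$ is critical for $K_1$ or for $K_2$, which gives the bound $k_1+k_2=k$.
\item If $K=K_1cK_2$, fix a factorization $w=w_1cw_2$ with $w_1\in K_1$ and $w_2\in K_2$. Among disjoint occurrences critical for $K$, at most one covers the displayed $c$. Each of the others lies in some $w_j$, where it is critical for $K_j$. This gives the bound $k_1+k_2+1=k$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
We use induction on $n$. For $n=0$, take $u=u_0\notin L_0$ and $v=v_0\in L_0$. Both have length less than $m$, and $u_0\leq_\Fs v_0$ because $\Cs$ is quotienting.

Now let $\Fs\subseteq\Es_{n+1}$ be finite. Choose positive expressions for its members over a finite set $\Gs$ of complements of languages of $\Es_n$. The induction hypothesis for $\{\overline K\mid K\in\Gs\}$, together with~\eqref{eq:dual}, gives words
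\[
x\in L_n\quad\text{and}\quad y\notin L_n\quad\text{with}\quad x\leq_\Gs y,
\]
neither having $a^{m+n}$ as a factor. In particular, $x\neq\varepsilon$. Let $k$ bound the number of marked concatenations in each chosen expression. Let $r$ be the total number of quotients of members of $\Fs$, which is finite by regularity. Set $N=kr+1$ and
\[
u=\#_n\,(x\,\#_n)^N.
\]
For $1\leq i\leq N$, let $v_i$ be obtained from $u$ by replacing the $i$-th displayed copy of $x$ by $y$.

Let $Q=s^{-1}Kt^{-1}$ be a quotient of some $K\in\Fs$, with $u\in Q$. By Lemma~\ref{lem:count} applied to $sut\in K$, at most $k$ indices $i$ satisfy $v_i\notin Q$. All such quotients together exclude at most $kr<N$ indices. For any remaining index $i$, the word $v=v_i$ satisfies $u\leq_\Fs v$.

It remains to check the other conditions. Since $\#_n$ begins and ends with $b$, the factor $a^{m+n}$ occurs in $u$ and $v$ only at the centers of the displayed separators. So neither word contains $a^{m+n+1}$, and $\#_n$ occurs only where displayed. A factor of $u$ lying between two occurrences of $\#_n$ therefore contains $x$, and belongs to $A^*L_nA^*=L_n$. This shows that $u\notin L_{n+1}$. Finally, $v$ contains $\#_n\,y\,\#_n$, so $v\in L_{n+1}$.
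\end{proof}

\begin{remark}
The hypothesis on $u_0$ and $v_0$ is used only for $n=0$. The proof thus also recovers the known strictness for bases of languages recognized by finite groups (see~\cite{PZnav}). Define the $L_n$ with $v_0=b$. For $n=0$, take $u=\varepsilon$ and $v=b^p$, where $p\geq1$ is a common multiple of the orders of groups recognizing the members of $\Fs$.
\end{remark}

\section{The correspondence with logic}\label{sec:logic}

We turn to Theorem~\ref{thm:logic}. The alphabet and the basis $\Cs$ are now arbitrary.

\medskip\noindent\textbf{Quantifier alternation.}
Variables range over the positions of a word. The atomic formulas over a class $\Cs$ are the following, for $c\in A$ and $L\in\Cs$:
\begin{itemize}
\item $c(x)$: position $x$ carries the letter $c$;
\item $I_L(x,y)$: position $x$ is strictly before $y$, and the factor strictly between them is in $L$;
\item $P_L(x)$ and $S_L(x)$: the prefix strictly before $x$, respectively the suffix strictly after $x$, is in $L$;
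\item $N_L$: the whole word is in $L$.
\end{itemize}
We write $x<y$ for $I_{A^*}(x,y)$. Equality, true and false are expressible without quantifiers, and $\forall$ abbreviates $\neg\exists\neg$.

The $\BS_0(\Cs)$ formulas are the quantifier-free ones. The $\Sigma_{n+1}(\Cs)$ formulas are built from $\BS_n(\Cs)$ formulas with $\vee$, $\wedge$ and $\exists$. Their Boolean combinations are the $\BS_{n+1}(\Cs)$ formulas. This is the usual classification by the number of quantifier blocks after prenexing. We do not require formulas to be in prenex form, which matters only for the empty word.

Every $\Sigma_{n+1}(\Cs)$ formula is equivalent to a disjunction of formulas
\begin{equation}\label{eq:normal}
\exists y_1\cdots\exists y_r\ \psi\qquad\text{with $r\geq0$ and $\psi\in\BS_n(\Cs)$.}
\end{equation}
Indeed, $\exists$ and $\wedge$ distribute over $\vee$, and $(\exists y\,\varphi)\wedge\psi$ is equivalent to $\exists y\,(\varphi\wedge\psi)$ once $y$ is renamed so as not to occur in $\psi$. These rules are valid on the empty word as well.

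\medskip\noindent\textbf{Decomposable formulas.}
A \emph{pattern} $\pi$ for a formula $\varphi$ consists of letters $a_1,\dots,a_k$, with $k\geq0$, and a map $f$ from a finite set of variables, including the free variables of $\varphi$, to $\{1,\dots,k\}$. A tuple of words $(u_0,\dots,u_k)$ then determines the word
\[
u_0\,a_1\,u_1\cdots a_k\,u_k,
\]
in which we assign each variable $x$ to the displayed letter $a_{f(x)}$. Let $[\varphi]_\pi\subseteq(A^*)^{k+1}$ be the set of tuples for which $\varphi$ holds.

A \emph{$\Ds$-box} is a Cartesian product $K_0\times\cdots\times K_k$ of languages of $\Ds$. We call $\varphi$ \emph{$\Ds$-decomposable} if $[\varphi]_\pi$ is a finite union of $\Ds$-boxes for every pattern $\pi$ for $\varphi$. Taking $k=0$ shows that a $\Ds$-decomposable sentence defines a finite union of languages of $\Ds$.

\begin{lemma}\label{lem:box}
Let $\Ds$ be a class of regular languages.
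\begin{enumerate}
\item If $\Ds$ is a quotienting lattice, the atomic formulas over $\Ds$ are $\Ds$-decomposable.
\item The $\Ds$-decomposable formulas are closed under $\vee$. They are closed under $\wedge$ if $\Ds$ is a lattice, and under $\neg$ if $\Ds$ is a Boolean algebra.
\item If $\Ds$ is closed under marked concatenation, the $\Ds$-decomposable formulas are closed under $\exists$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:logic}, assuming Lemma~\ref{lem:box}]
We first go from sentences to languages. By Items~1 and~2, the $\BS_0(\Cs)$ formulas are $\Cs[0]$-decomposable. Assume that the $\BS_n(\Cs)$ formulas are $\Cs[n]$-decomposable. By~\eqref{eq:normal} and Items~2 and~3, the $\Sigma_{n+1}(\Cs)$ formulas are $\Cs[n+\half]$-decomposable. By Item~2, the $\BS_{n+1}(\Cs)$ formulas are then $\Cs[n+1]$-decomposable. So these statements hold for all $n$. As levels are closed under finite union, each sentence defines a language of the required level.

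Conversely, each $L\in\Cs[0]$ is defined by $N_L$, and Boolean operations correspond to connectives. By induction on the level, it suffices to show that the languages defined in $\Sigma_{n+1}(\Cs)$ are closed under marked concatenation. Let $\varphi$ and $\psi$ be $\Sigma_{n+1}(\Cs)$ sentences defining $K$ and $K'$, and let $x$ be a fresh variable. Form $\varphi^{<x}$ from $\varphi$ by replacing
\[
\exists y\,\theta\ \text{ by }\ \exists y\,(y<x\wedge\theta),\qquad S_L(y)\ \text{ by }\ I_L(y,x),\qquad N_L\ \text{ by }\ P_L(x)
\]
throughout. This is a $\Sigma_{n+1}(\Cs)$ formula, and it says that the prefix strictly before $x$ satisfies $\varphi$. Define $\psi^{>x}$ symmetrically. The $\Sigma_{n+1}(\Cs)$ sentence $\exists x\,(\varphi^{<x}\wedge c(x)\wedge\psi^{>x})$ defines $KcK'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Fix a pattern $\pi=(a_1,\dots,a_k;f)$ for the formula under consideration.

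\smallskip\noindent\emph{Item 1.}
If $\varphi$ is $c(x)$, or is $I_L(x,y)$ with $f(x)\geq f(y)$, then $[\varphi]_\pi$ is either empty or $(A^*)^{k+1}$. For any other atomic formula, $[\varphi]_\pi$ is defined by a condition
\[
u_i\,a_{i+1}\,u_{i+1}\cdots a_j\,u_j\in L,
\]
with fixed $i\leq j$ and $L\in\Ds$. This condition is preserved when a coordinate $u$ is replaced by a word of $\up u=\{v\mid u\leq_Lv\}$. Hence $[\varphi]_\pi$ is the union, over its tuples, of the boxes $\up u_0\times\cdots\times\up u_k$. Now $\up u$ is the intersection of the quotients of $L$ that contain $u$, or $A^*$ if there are none. As $L$ has finitely many quotients, there are finitely many sets $\up u$, and they belong to $\Ds$.

\smallskip\noindent\emph{Item 2.}
Disjunction is clear. Boxes are intersected coordinate by coordinate. The complement of $K_0\times\cdots\times K_k$ is the union of the $k+1$ boxes $A^*\times\cdots\times\overline{K_i}\times\cdots\times A^*$. Distributivity and De Morgan's laws extend this to finite unions of boxes.

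\smallskip\noindent\emph{Item 3.}
Let $\varphi$ be $\Ds$-decomposable, and consider $\exists y\,\varphi$. A witness for $y$ is either a displayed letter $a_i$, or a letter $c$ inside some factor $u_i=u'cu''$. For the first case, let $\pi_i$ be the pattern $\pi$ with $y$ sent to $i$. For the second, let $\pi_{i,c}$ be obtained by inserting $c$ after the first $i$ letters of $\pi$ and sending $y$ to it, the other variables staying on their letters. Let $g_{i,c}:(A^*)^{k+2}\to(A^*)^{k+1}$ merge the two coordinates $u',u''$ around this new letter into $u'cu''$. Then
\[
[\exists y\,\varphi]_\pi=\bigcup_{1\leq i\leq k}[\varphi]_{\pi_i}\ \cup\bigcup_{0\leq i\leq k,\ c\in A}g_{i,c}\bigl([\varphi]_{\pi_{i,c}}\bigr).
\]
The map $g_{i,c}$ sends a $\Ds$-box $\cdots\times K'\times K''\times\cdots$ onto the $\Ds$-box $\cdots\times K'cK''\times\cdots$. So the right-hand side is a finite union of $\Ds$-boxes.
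\end{proof}

\medskip\noindent\textbf{Closure under intersection.}
The same lemma yields the theorem on which the original proofs depended.

\begin{corollary}[Arfi~\cite{Arfi}, Pin~\cite{Pin}]\label{cor:arfi}
If $\Ds$ is a quotienting lattice of regular languages, so is $\Pol(\Ds)$.
\end{corollary}

\begin{proof}
By distributivity, each language of $\Pol(\Ds)$ is a finite union of products $K_0a_1K_1\cdots a_kK_k$ with all $K_i\in\Ds$. Such a product is defined by $N_{K_0}$ if $k=0$, and otherwise by
\[
\exists x_1\cdots\exists x_k\ \Bigl(P_{K_0}(x_1)\wedge\bigwedge_{1\leq i\leq k}a_i(x_i)\wedge\bigwedge_{1\leq i<k}I_{K_i}(x_i,x_{i+1})\wedge S_{K_k}(x_k)\Bigr).
\]
The intersection of two products is thus defined by an existentially quantified conjunction of atomic formulas. By Lemma~\ref{lem:box}, the conjunction is $\Ds$-decomposable and the sentence is $\Pol(\Ds)$-decomposable. This proves closure under intersection.

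For letters $c,d$, the quotient $d^{-1}(KcL)$ equals $(d^{-1}K)cL\cup L$ if $c=d$ and $\varepsilon\in K$, and $(d^{-1}K)cL$ otherwise. Closure under quotients follows by induction and symmetry.
\end{proof}

Since quotients commute with Boolean operations, all levels are therefore quotienting lattices. In particular, allowing intersection in the definition of $\Pol$ gives the same hierarchies.

\section{Conclusion}

Each of the two theorems comes down to one elementary property of marked concatenation. Strictness holds because a marked letter lies in at most one of several disjoint factors. The logical characterization holds because joining two coordinates by a letter maps boxes to boxes. In both proofs, the assumption that languages are regular serves only to make their sets of quotients finite.

\end{document}
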